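\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumerate}

\def\Om{\Omega}
\def\ov{\overline}
\def\ve{\varepsilon}
\def\de{\delta}
\def\va{\varphi}
\def\C{\mathbb C}
\def\D{\mathbb D}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}

\begin{document}

\title[Convergence of multipole Green functions: a short proof]
{A short proof of the convergence theorem\\ for multipole Green functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dieu and Thomas showed that a weakly convergent sequence of pluricomplex Green
functions with $N$ converging poles in a bounded hyperconvex domain converges in
capacity, and locally uniformly away from the limit poles if none of these is on
the boundary. They also determined the Monge-Amp\`ere measure of the limit.
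We give a short proof of the full theorem. The main observation is that the maximum
of a Green function $G$ over the ball of center $z$ and radius $\de e^{G(z)}$ is
a plurisubharmonic function of $z$ with the same poles as $G$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Om\subset\C^n$ is a bounded \emph{hyperconvex} domain: there is a
function $\rho\in C(\ov\Om)$, fixed from now on, which is negative and
plurisubharmonic in $\Om$ and vanishes on $\partial\Om$.

We need the Monge-Amp\`ere operator only for plurisubharmonic functions that are
locally bounded off a finite set. For these, and $q\le n$, the formula
$$dd^cu_1\wedge\dots\wedge dd^cu_q:=dd^c(u_1\,dd^cu_2\wedge\dots\wedge dd^cu_q)$$
defines closed positive currents, symmetric in the $u_j$, and the current in
parentheses has locally finite mass. On an open set where continuous
plurisubharmonic functions $u_k$ tend to $u$ locally uniformly,
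$u_k(dd^cu_k)^{n-1}\to u(dd^cu)^{n-1}$ weakly. A locally bounded
plurisubharmonic function $u$ is \emph{maximal} exactly when $(dd^cu)^n=0$. For these
basic facts see \cite{Be-Ta} and \cite[Chapter III, \S\S3--4]{De2}. We normalize $d^c$
by $(dd^c\log|z|)^n=\de_0$.

Given a finite set $A\subset\Om$, call $u$ a \emph{competitor} for $A$ if it is
plurisubharmonic and nonpositive on $\Om$, and $u(z)\le\log|z-a|+O(1)$ near each
$a\in A$. The \emph{Green function} $G_A$ is the supremum of all competitors; thus
$G_\emptyset=0$. By the work of Demailly \cite{De1} and Lelong \cite{Le}, $G_A$ is
itself a competitor, it becomes a continuous map $\ov\Om\to[-\infty,0]$ when extended
by $0$ to $\partial\Om$, it is finite off $A$, and $(dd^cG_A)^n=\sum_{a\in A}\de_a$.

\begin{defn}
The \emph{capacity} of a Borel set $F\subset\Om$ is
$$C(F):=\sup\Big\{\int_F(dd^cu)^n:\ u\in PSH(\Om),\ -1<u<0\Big\}.$$
Functions $u_k$ tend to $u$ \emph{in capacity} if
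$C(F\cap\{|u_k-u|>\ve\})\to0$ for all $\ve>0$ and all Borel sets $F\Subset\Om$.
\end{defn}

Limits of Green functions whose poles merge were studied in \cite{Ma-Ra-Si-Th}.
When all the poles approach a single interior point, Rashkovskii and Thomas
\cite[Theorem 3.1]{Ra-Th} found that $L^1_{loc}$ convergence is automatically locally
uniform away from that point. The general statement is the following theorem of Dieu
and Thomas \cite[Theorem 1.5]{Di-Th}.

\begin{theorem}\label{main}
For $k\ge1$, let $G_k$ be the Green function of $\Om$ with $N$ distinct poles
$a_{1,k},\dots,a_{N,k}$. Assume that $a_{j,k}\to s_j\in\ov\Om$ for each $j$, and
that $G_k\to g\in PSH(\Om)$ in $L^1_{loc}(\Om)$. Put
$E:=\{s_1,\dots,s_N\}\cap\Om$. Then:
\begin{enumerate}[(a)]
\item $G_k\to g$ in capacity;
\item $g$ is continuous and maximal on $\Om\setminus E$, and tends to $0$ at
$\partial\Om$;
\item $(dd^cg)^n=\sum_{a\in E}\nu_a\de_a$, with $\nu_a:=\#\{j:s_j=a\}$.
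\end{enumerate}
If every $s_j$ lies in $\Om$, then $G_k\to g$ uniformly on compact subsets of
$\ov\Om\setminus E$, where $g:=0$ on $\partial\Om$.
\end{theorem}

As in \cite{Di-Th}, we separate the poles that stay inside from those that escape,
and as in \cite{Ra-Th,Di-Th} we handle the former by equicontinuity. The
simplification lies in the treatment of each group.

For the interior poles, the proof in \cite{Di-Th} compares $\Om$ with a subdomain,
using the continuity of the Green function in its pole, and deforms that subdomain
by polynomial maps fixing the poles. (Such maps come from \cite{Ra-Th}; for one pole
see also \cite{Ni-Pf-Th}, which follows B\l ocki.) A Cauchy criterion from
\cite{Ma-Ra-Si-Th} then carries the convergence to the boundary. We replace these
steps by one inequality, Lemma~\ref{ball}, which holds on all of $\ov\Om$ and in which
the poles do not appear. Its proof adapts Walsh's translation argument \cite{Wa}.
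Translating by a fixed amount would move the poles, but translating by at most
$\de e^{G(z)}$ does not. The idea of treating the maximum over a ball as a
plurisubharmonic function of the center and the logarithm of the radius is familiar
from Kiselman's work \cite{Ki}.

That escaping poles are negligible in capacity is due to Czy\.z \cite{Cz}, after a
volume estimate of B\l ocki and Pflug \cite{Bl-Pf}. In \cite{Di-Th} it is deduced
from a theorem of Khue and Hiep \cite{Kh-Hi} on Cegrell's classes. We obtain it in
Lemma~\ref{cap} from one integration by parts, of a kind that is standard
(compare \cite{Ce}).

\section{Proof of Theorem \ref{main}}

The first lemma converts a bound near the boundary into a bound on oscillation
everywhere.

\begin{lemma}\label{ball}
Let $A\subset\Om$ be finite, $G:=G_A$, and $\ve,\de>0$. Suppose that all points of
$D:=\{G<-\ve\}$ are at distance at least $\de$ from $\partial\Om$. Then, for
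$z,w\in\ov\Om$,
$$|w-z|\le\de e^{G(z)}\quad\Longrightarrow\quad G(w)\le G(z)+\ve.$$
\end{lemma}

\begin{proof}
If $z\notin D$, then $G(z)+\ve\ge0$ and there is nothing to prove. On $D$, set
$$r(z):=\de e^{G(z)}<\de,\qquad v(z):=\max_{|h|\le r(z)}G(z+h).$$
The function $v:D\to[-\infty,0]$ is continuous. Near $a\in A$ we have
$r(z)=O(|z-a|)$, so $|z+h-a|=O(|z-a|)$ for $|h|\le r(z)$, and hence
$v(z)\le\log|z-a|+O(1)$.

To see that $v$ is plurisubharmonic, we check the sub-mean value inequality on a
complex affine disc $\va:\ov\D\to D$ with center $z=\va(0)\notin A$. Let $\sigma$ be
normalized arc length on $\partial\D$, and let $f$ be the outer function with
$|f|=r\circ\va$ almost everywhere on $\partial\D$. Then $|f|<\de$ and, because $\log r$ is
plurisubharmonic,
$$|f(0)|=\exp\int\log (r\circ\va)\,d\sigma\ge r(z).$$
So for $|h|\le r(z)$, the analytic disc $\psi:=\va+hf/f(0)$ lies in $\Om$, has center
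$z+h$, and its radial limits satisfy $|\psi-\va|\le r\circ\va$ almost everywhere.
As $G\circ\psi$ is subharmonic and nonpositive, Fatou's lemma gives
$$G(z+h)\le\int G\circ\psi\,d\sigma\le\int v\circ\va\,d\sigma.$$
Taking the maximum over $h$ yields the sub-mean value inequality.

Finally, $v-\ve\le-\ve$ on $D$, while $G=-\ve$ on $\partial D$. The function equal to
$\max(G,v-\ve)$ on $D$ and to $G$ on $\Om\setminus D$ is therefore plurisubharmonic,
and it is a competitor for $A$. Hence $v-\ve\le G$ on $D$.
\end{proof}

The second lemma will dispose both of the escaping poles and of a neighborhood of
$E$.

\begin{lemma}\label{cap}
For every finite set $A\subset\Om$, Borel set $F\Subset\Om$ and $t>0$,
$$C(F\cap\{G_A<-2t\})\le\frac{\sum_{a\in A}|\rho(a)|}{t^n\,\inf_F|\rho|}.$$
\end{lemma}

\begin{proof}
Write $G:=G_A$, take $u\in PSH(\Om)$ with $-1<u<0$, and put $v:=\max(G,tu-t)$. Then
$v=tu-t$ on the open set $\{G<-2t\}$, and $v=G$ off the compact set
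$L:=\{G\le-t\}\subset\Om$. We have
$$(dd^cv)^n-(dd^cG)^n=dd^cT,\qquad
T:=(v-G)\sum_{j=0}^{n-1}(dd^cv)^j\wedge(dd^cG)^{n-1-j}.$$
The current $T$ is positive, and both it and the two measures are supported in $L$.
Thus $\int\tilde\rho\,dd^cT=\int dd^c\tilde\rho\wedge T\ge0$ whenever $\tilde\rho$ is
smooth and plurisubharmonic near $L$. Mollifications of $\rho$ converge uniformly on
$L$, so $\int\rho\,dd^cT\ge0$. Since $\rho<0$, we get
$$t^n\int_{\{G<-2t\}}|\rho|\,(dd^cu)^n\le\int_\Om|\rho|\,(dd^cv)^n
\le\int_\Om|\rho|\,(dd^cG)^n=\sum_{a\in A}|\rho(a)|.$$
Restrict the first integral to $F$ and take the supremum over $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $G_k'$ be the Green function of $A_k:=\{a_{j,k}:s_j\in\Om\}$, and $G_k''$ that of
the remaining poles. By the definition of Green functions,
\begin{equation}\label{split}
G_k'+G_k''\le G_k\le G_k'.
\end{equation}
Since $\rho=0$ on $\partial\Om$, Lemma~\ref{cap} shows that $G_k''\to0$ in capacity.
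Capacity dominates a positive multiple of Lebesgue measure (test with a quadratic $u$),
so \eqref{split} implies that $G_k'\to g$ locally in measure.

\smallskip
\emph{Uniform convergence.} We first find a $\de$ that serves for all $k$, using the
usual barrier \cite{De1}. Put
$\ell_k(z):=\sum_{a\in A_k}\log(|z-a|/\operatorname{diam}\Om)$, so that
$\ell_k\le G_k'\le0$. Choose an open set $U$ with $\bigcup_kA_k\Subset U\Subset\Om$, and
then $M>0$ with $M\rho<\ell_k$ on $\partial U$ for all $k$. The function equal to
$\ell_k$ on $U$ and to $\max(\ell_k,M\rho)$ on $\Om\setminus U$ is a competitor for
$A_k$. Hence, for each $\ve>0$,
$$\{G_k'<-\ve\}\subset U\cup\{M\rho<-\ve\}\Subset\Om,$$
and Lemma~\ref{ball} applies to all the $G_k'$ with the same $\de=\de(\ve)$.

On a compact set $K\subset\ov\Om\setminus E$ we have $e^{G_k'}\ge e^{\ell_k}\ge c_K>0$
for large $k$. For these $k$ and every $\ve>0$, the lemma gives
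$$|G_k'(z)-G_k'(w)|\le\ve\qquad\text{if } z,w\in K,\ |z-w|\le c_K\de(\ve).$$
By the Arzel\`a--Ascoli theorem, every subsequence of $(G_k')$ has a further
subsequence converging locally uniformly on $\ov\Om\setminus E$. Its limit vanishes
on $\partial\Om$. On $\Om\setminus E$ the limit is plurisubharmonic and equals $g$ almost
everywhere, hence everywhere. Therefore, with $g:=0$ on $\partial\Om$,
\begin{equation}\label{unif}
G_k'\to g\quad\text{uniformly on compact subsets of }\ov\Om\setminus E.
\end{equation}
This gives the continuity and the boundary values in (b). It also gives the last
assertion of the theorem, where $G_k=G_k'$.

\smallskip
\emph{Convergence in capacity.} Fix a Borel set $F\Subset\Om$ and $\ve,t>0$. The set
$\{G_E<-2t\}$ is a neighborhood of $E$, so \eqref{split} and \eqref{unif} show that
for large $k$
$$F\cap\{|G_k-g|>2\ve\}\subset
\big(F\cap\{G_E<-2t\}\big)\cup\big(F\cap\{G_k''<-\ve\}\big).$$
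By Lemma~\ref{cap}, the first set on the right has capacity $O(t^{-n})$, and the
capacity of the second tends to $0$. Letting $k\to\infty$ and then $t\to\infty$ proves
(a).

\smallskip
\emph{The Monge-Amp\`ere measure.} Let $\chi\in C_c^\infty(\Om)$ be constant near each
point of $E$. Then $dd^c\chi$ has compact support in $\Om\setminus E$, and
\eqref{unif} gives
\begin{align*}
\int\chi\,(dd^cg)^n&=\int g\,dd^c\chi\wedge(dd^cg)^{n-1}
=\lim_k\int G_k'\,dd^c\chi\wedge(dd^cG_k')^{n-1}\\
&=\lim_k\sum_{a\in A_k}\chi(a)=\sum_{a\in E}\nu_a\chi(a).
\end{align*}
Taking $\chi=0$ near $E$, we see that $(dd^cg)^n=0$ on $\Om\setminus E$, so $g$ is
maximal there. Taking $\chi=1$ near one point $a\in E$ and $\chi=0$ near the others, we
see that the mass at $a$ is $\nu_a$. This completes (b) and proves (c).
\end{proof}

\noindent{\bf Remark.} Lemma~\ref{ball} is related to the product property of Green
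functions \cite{Ed}, \cite[Theorem 2.7]{Ra-Si}. The function $(z,h)\mapsto G(z+h)$ is
a competitor on $D\times\{|h|<\de\}$ for the pole set $A\times\{0\}$, and the lemma
could also be deduced from that property. The direct argument above makes this
unnecessary.

\end{document}
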